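# A direct proof of the Brander–Dorfmeister deformation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brander and Dorfmeister proved that a simply connected minimal surface $f$ with a base point lies in a canonical family $f_h$ of surfaces of constant mean curvature $h$, all with the same Hopf differential. They also proved a converse. We give a short proof of both statements by factorizing the solution of $Y_z=tYf_z$, an equation without poles. This gives $(f_h)_z=b_hf_zb_h^{-1}$ with $b_0=I$, so the immersion property and the identity $f_0=f$ are immediate. We also show that the domain in the converse cannot be enlarged.

## 1. Introduction

A minimal surface $f$ has *Weierstrass data* $(\mu\,dz,\nu)$ if $f_z$ equals

$$W=\mu\big((1-\nu^2)e_1-i(1+\nu^2)e_2-2\nu e_3\big).\tag{1}$$

For surfaces of constant mean curvature (CMC), the analogous datum is the *normalized potential* of Dorfmeister, Pedit and Wu [DPW], recalled in §2. We prove the following theorem in full.

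**Theorem** (Brander–Dorfmeister [BD, Theorem 1.1]). *Let $\Sigma\subset\mathbb C$ be a contractible domain and let $z_0\in\Sigma$.*

**I.** *Let $f:\Sigma\to\mathbb E^3$ be a conformal minimal immersion. There is a canonical family of conformal CMC $h$ immersions $f_h:\Sigma\to\mathbb E^3$, $h\in\mathbb R$, real analytic in $(z,h)$, with $f_0=f$. All $f_h$ have the same Hopf differential, and the same value and tangent plane at $z_0$. If the Weierstrass data of $f$ satisfy $\mu(z_0)=1$ and $\nu(z_0)=0$, the normalized potential of $f_h$ is*

$$\hat\eta_h=\begin{pmatrix}0&-h\mu\\-\nu_z&0\end{pmatrix}\lambda^{-1}dz.\tag{2}$$

**II.** *Let $f_H:\Sigma\to\mathbb E^3$ be a conformal CMC $H$ immersion, $H\ne0$, with normalized potential*

$$\hat\eta_H=\begin{pmatrix}0&-\frac H2a\\Q/a&0\end{pmatrix}\lambda^{-1}dz.\tag{3}$$

*Let $\Sigma^*$ be the set of points at which $a$ is holomorphic and either $a\neq0$ or $\operatorname{Ord}Q=(\operatorname{Ord}a-2)/2$. Then $f_H|_{\Sigma^*}$ belongs to a family of conformal CMC $h$ immersions $f_h:\Sigma^*\to\mathbb E^3$, $h\in\mathbb R$, whose normalized potentials are obtained by substituting $h$ for $H$ in (3). If $a(z_0)$ is real, the minimal surface $f_0$ has Weierstrass data*

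$$\mu\,dz=\frac a2\,dz,\qquad \nu=-\int_{z_0}^z\frac Qa\,dz.$$

### Previous work

The only proof of the whole theorem that I know is the original one. It starts from the meromorphic potential and has four main steps.

1. Smoothness at the poles is deduced from Dorfmeister and Haak's classification of admissible zeros and poles [DH], which uses dressing.
2. The limit $h\to0$ is taken away from the poles, and a separate argument treats the poles.
3. The metric of the limit is computed, and loop group frames of minimal surfaces are translated into Weierstrass data.
4. The limit is identified with $f$ by comparing fundamental forms.

The closest later result is Traizet's blow-up theorem [T, §4], a short computation of minimal limits using untwisted loops. It assumes a family of holomorphic potentials whose monodromy problem is solved, and gives $C^1$ convergence to a possibly branched minimal surface. In his application, the poles of the Gauss map are treated separately with a second gauge [T, §5.1]. That theorem does not address part II.

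### What is new

The contribution is the proof. In part I we solve $Y_z=tYf_z$, substitute $t=h/(2i\zeta)$, and factor the resulting loop in $\zeta$ as $PB$, with $P$ unitary and $B$ holomorphic in the disc. With $b_h=B|_{\zeta=0}$, the family is

$$f_h(z)=f(z_0)+2\operatorname{Re}\int_{z_0}^z b_h\,f_z\,b_h^{-1}\,dz.\tag{4}$$

This formula holds at every point and for every $h$. Conjugation preserves nonzero null vectors, so each $f_h$ is a conformal immersion. Since $b_0=I$, we have $f_0=f$. These two observations replace all four steps above. Part II follows from the same construction and the identity theorem in $t$.

No result of [BD], [DH] or [T] is used. Beyond the facts needed to define (3), the only tool is the Iwasawa factorization of loops, which [BD] and [T] also use. Its short proof is included in the appendix.

The ingredients have known sources. The linear equation is the one used for Bryant surfaces [Br, UY]; it and its gauge transforms are studied in [RSZ]. The form (8) below is that of Uhlenbeck's extended solutions [U]; see [HHT, Proposition 1] for CMC surfaces. Lemma 1 uses the Sym–Bobenko formula [Bo] and the Fourier mode argument of [DPW].

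## 2. Definitions and standard facts

**Surfaces.** As in [BD], identify $\mathbb E^3$ with $\mathfrak{su}(2)$, with orthonormal basis

$$e_1=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\quad e_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad e_3=\begin{pmatrix}i&0\\0&-i\end{pmatrix}.$$

Then $[X,X']=2X\times X'$. On the complexification $\mathfrak{sl}_2(\mathbb C)$ we have $\langle X,X\rangle=\det X$, and complex conjugation is $\bar X=-X^*$. Throughout,

$$E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad c=\frac h{2i}.$$

A map $g$ into $\mathbb E^3$ is a conformal immersion exactly when $g_z$ is nilpotent and nowhere zero. Take its unit normal $N$ along $g_x\times g_y$. Its Hopf differential is $Q\,dz^2$, where $Q=\langle g_{zz},N\rangle$. It has mean curvature $h$ exactly when $\Delta g=2h\,g_x\times g_y$, that is,

$$g_{z\bar z}=c\,[g_z,g_{\bar z}].\tag{5}$$

The real function $u$ and, up to sign, the *coordinate frame* $F\in SU(2)$ are defined by

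$$g_z=-2ie^uFEF^{-1}.\tag{6}$$

When speaking of potentials we choose the axes of $\mathbb E^3$ so that $F(z_0)=I$, as in [BD]. Frames are taken on the universal cover if the domain is not simply connected.

**The normalized potential.** A *loop* is a smooth map from the unit circle to $SL_2(\mathbb C)$. It is a *plus loop* if it extends holomorphically to the unit disc. It is a *minus loop* if it extends holomorphically to the exterior, including $\infty$.

The *extended frame* $\hat F$ of a CMC $h$ immersion $g$ is defined by $\hat F(z_0)=I$ and

$$\hat F^{-1}d\hat F=\frac12\begin{pmatrix}u_z&-2he^u\lambda^{-1}\\Qe^{-u}\lambda^{-1}&-u_z\end{pmatrix}dz+\frac12\begin{pmatrix}-u_{\bar z}&-\bar Qe^{-u}\lambda\\2he^u\lambda&u_{\bar z}\end{pmatrix}d\bar z.\tag{7}$$

It is unitary for $|\lambda|=1$ and equals $F$ at $\lambda=1$.

Where possible, write $\hat F=\hat\Phi\hat G$, with $\hat G$ a plus loop and $\hat\Phi$ a minus loop equal to $I$ at $\infty$. The factors are unique. Like $\hat F$, they are *twisted*: their diagonal entries are even in $\lambda$ and their other entries are odd. The *normalized potential* is $\hat\Phi^{-1}d\hat\Phi$.

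Write $\hat G|_{\lambda=0}=\operatorname{diag}(\rho,\rho^{-1})$. Comparing negative powers of $\lambda$ with (7) shows that the potential has the form (3), with $H=h$ and $a=2e^u\rho^2$. In particular, our choice of axes gives $a(z_0)>0$.

The statement of part II presupposes the basic result of [DPW] that this factorization exists off a closed discrete set and that $a$ is meromorphic. We use this only for the given surface $f_H$.

**Untwisting.** Every twisted loop is, for a unique loop $X(\zeta)$, the *twist*

$$\hat X(\lambda)=DX(\lambda^2)D^{-1},\qquad D=\operatorname{diag}(\lambda,1).$$

Write $\hat F$ as the twist of $P_gF$. Then $P_g$ is unitary and equals $I$ at $\zeta=1$. It is the solution of

$$P_g^{-1}dP_g=\alpha_g:=c(\zeta^{-1}-1)\,g_z\,dz-c(\zeta-1)\,g_{\bar z}\,d\bar z,\qquad P_g(z_0)=I.\tag{8}$$

Indeed, (6) gives

$$F^{-1}\alpha_gF=-he^u(\zeta^{-1}-1)E\,dz+he^u(\zeta-1)E^{\mathsf T}d\bar z,$$

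and adding $F^{-1}dF$ and twisting gives (7).

The factorization $\hat F=\hat\Phi\hat G$ is thus equivalent to

$$P_gF=\Phi G,\qquad\begin{cases}\Phi\text{ a minus loop, }\Phi|_{\zeta=\infty}\text{ lower triangular with unit diagonal},\\ G\text{ a plus loop, }G|_{\zeta=0}\text{ upper triangular}.\end{cases}\tag{9}$$

**Iwasawa factorization** (see [PS, Chapter 8] or the appendix). *Let $S\subset\mathbb R^n$ be open. Let $\Psi:S\times\mathbb C^*\to SL_2(\mathbb C)$ be real analytic, and holomorphic in $\zeta\in\mathbb C^*$. For each $s\in S$ there is a unique factorization $\Psi=PB$, where $P$ is a unitary loop with $P|_{\zeta=1}=I$ and $B$ is a plus loop. Moreover, $B$ extends to a real analytic map on $S\times\{|\zeta|<2\}$, holomorphic in $\zeta$.*

## 3. The construction

Let $M\subset\mathbb C$ be a domain containing $z_0$. Let $W:M\to\mathfrak{sl}_2(\mathbb C)$ be holomorphic, nilpotent and nowhere zero. Assume that the solution of

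$$Y_z=t\,YW,\qquad Y(z_0,t)=I\tag{10}$$

is single-valued on $M$ for every $t\in\mathbb C$. This is automatic if $M$ is simply connected. Then $Y:M\times\mathbb C\to SL_2(\mathbb C)$ is holomorphic.

For $h\in\mathbb R$, take the Iwasawa factorization

$$\Psi:=Y(z,c/\zeta)=PB,$$

and put

$$b=B|_{\zeta=0},\qquad g_h=-\frac{2i}{h}\,\partial_\zeta P|_{\zeta=1}.$$

If $h=0$ or $z=z_0$, then $\Psi=P=B=I$. In particular, the real analytic function $\partial_\zeta P|_{\zeta=1}$ is divisible by $h$. So $g_h(z)$ is defined and real analytic on all of $M\times\mathbb R$, and $g_h(z_0)=0$. It takes values in $\mathfrak{su}(2)$, because $i\,\partial_\zeta P|_{\zeta=1}$ is tangent to $SU(2)$ at $I$.

**Lemma 1.** *For every $h\in\mathbb R$, the map $g_h$ is a conformal CMC $h$ immersion, and*

$$(g_h)_z=bWb^{-1},\qquad P^{-1}dP=\alpha_{g_h}.$$

*In particular, $(g_h)_z=W$ if $h=0$ or $z=z_0$.*

*Proof.* Put $A=bWb^{-1}$. By (10),

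$$P^{-1}dP=c\,\zeta^{-1}BWB^{-1}dz-dB\,B^{-1}.$$

The only negative Fourier mode on the right is $c\,\zeta^{-1}A\,dz$. The left side is skew-Hermitian on the circle, which determines the positive modes. It vanishes at $\zeta=1$, which determines the constant mode. Since $\bar c=-c$, we get

$$P^{-1}dP=c(\zeta^{-1}-1)A\,dz-c(\zeta-1)\bar A\,d\bar z.$$

Differentiating at $\zeta=1$ gives $dg_h=A\,dz+\bar A\,d\bar z$ for $h\neq0$, hence for all $h$ by continuity. This proves both formulas. Since $A$ is nilpotent and nowhere zero, $g=g_h$ is a conformal immersion.

The Maurer–Cartan equation $d\alpha_g+\alpha_g\wedge\alpha_g=0$ reads

$$c\,(2-\zeta-\zeta^{-1})\big(g_{z\bar z}-c\,[g_z,g_{\bar z}]\big)=0.$$

This gives (5) for $h\ne0$, hence for all $h$. ∎

Now suppose that $W$ is given by (1), with $\mu(z_0)>0$ and $\nu(z_0)=0$. In matrix form,

$$W=-2i\begin{pmatrix}\mu\nu&\mu\\-\mu\nu^2&-\mu\nu\end{pmatrix}=-2i\mu\,LEL^{-1},\qquad L=\begin{pmatrix}1&0\\-\nu&1\end{pmatrix}.\tag{11}$$

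Therefore, away from the poles of $\nu$, any loop-valued map $X$ satisfies

$$X^{-1}dX=c\,\zeta^{-1}W\,dz\iff (XL)^{-1}d(XL)=\begin{pmatrix}0&-h\mu\zeta^{-1}\\-\nu_z&0\end{pmatrix}dz.\tag{12}$$

The twist of the last form is (2).

**Lemma 2.** *For every $h\in\mathbb R$, the immersion $g_h$ has normalized potential (2) and Hopf differential $-2\mu\nu_z\,dz^2$.*

*Proof.* Let $F$ be the coordinate frame of $g_h$. Since $(g_h)_z(z_0)=-2i\mu(z_0)E$, we may take $F(z_0)=I$. By Lemma 1 and (8), $P_{g_h}=P$. Away from the poles of $\nu$, write

$$PF=(\Psi L)\,G,\qquad G=L^{-1}B^{-1}F.$$

We check that this is the factorization (9). The first factor is a minus loop with value $L$ at $\infty$, because $Y(z,0)=I$. The second is a plus loop with value $G_0=L^{-1}b^{-1}F$ at $0$. Substituting (6) and (11) into $(g_h)_z=bWb^{-1}$ gives

$$G_0EG_0^{-1}=\mu e^{-u}E.$$

So $G_0$ preserves $\ker E$, which means that it is upper triangular.

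Thus $\Phi=\Psi L$, and by (12) the normalized potential is (2). Let $Q_h\,dz^2$ be the Hopf differential of $g_h$. Comparing the products of the off-diagonal entries in (2) and in the general form (3) gives $-hQ_h/2=h\mu\nu_z$. So $Q_h=-2\mu\nu_z$ for $h\ne0$, hence for all $h$. ∎

## 4. Proof of the theorem

**Part I.** Apply §3 with $M=\Sigma$ and $W=f_z$, and put $f_h=f(z_0)+g_h$. By Lemma 1 this is the real analytic family (4) of conformal CMC $h$ immersions, and

$$f_0=f,\qquad f_h(z_0)=f(z_0),\qquad df_h(z_0)=df(z_0).$$

The family is canonical: it is built from $z_0$, $f(z_0)$ and the form $f_z\,dz$, with no further choice. It commutes with rotations of $\mathbb E^3$, since conjugating $W$ by a constant in $SU(2)$ conjugates $Y$, $P$ and $B$. After a rotation we have $\mu(z_0)>0$ and $\nu(z_0)=0$. Lemma 2 now gives the assertions about the Hopf differential and the potential.

**Part II.** The set $\Sigma^*$ contains $z_0$ and omits only zeros and poles of $a$, so it is a domain. Let $P_{f_H}F=\Phi G$ be the factorization (9) for $f_H$. It holds on the complement $\Sigma^\circ$ of a closed discrete subset of $\Sigma$, and

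$$\Phi^{-1}d\Phi=\begin{pmatrix}0&-\frac H2a\,\zeta^{-1}\\Q/a&0\end{pmatrix}dz,\qquad\Phi(z_0)=I.\tag{13}$$

*The data.* Put $\mu=a/2$, and define $\nu$ on $\Sigma^\circ$ by $\Phi|_{\zeta=\infty}=L$, with $L$ as in (11). Setting $\zeta=\infty$ in (13) gives $\nu_z=-Q/a$ and $\nu(z_0)=0$. So $\nu=-\int_{z_0}^z(Q/a)\,dz$ is single-valued, and hence meromorphic on $\Sigma$.

Define $W$ by (11). It is nilpotent, and we claim that it is holomorphic and nowhere zero on $\Sigma^*$. This is clear where $a\ne0$. At a zero of $a$ in $\Sigma^*$ we have $\operatorname{Ord}a=2k$ and $\operatorname{Ord}Q=k-1$ for some integer $k\ge1$. Then $\nu$ has a pole of order $k$. So $\mu$ and $\mu\nu$ vanish, while $\mu\nu^2$ is finite and nonzero.

*Monodromy.* By (12) and (13), $\Phi L^{-1}$ is a single-valued solution of (10) on $\Sigma^*\cap\Sigma^\circ$, with $t=H/(2i\zeta)$. Any closed path in $\Sigma^*$ based at $z_0$ can be deformed into this set. The monodromy of (10) along the path is an entire function of $t$ that equals $I$ on the circle $|t|=|H|/2$. It therefore equals $I$ for all $t$.

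So §3 applies with $M=\Sigma^*$. By Lemmas 1 and 2, the maps $f_H(z_0)+g_h$ are conformal CMC $h$ immersions of $\Sigma^*$ with potential (2), which is (3) with $h$ in place of $H$. The member with $h=0$ has $z$-derivative $W$, so its Weierstrass data are $(\mu\,dz,\nu)$.

*The family contains $f_H$.* For $h=H$ we have, on $\Sigma^*\cap\Sigma^\circ$,

$$\Psi=\Phi L^{-1}=P_{f_H}\cdot\big(FG^{-1}L^{-1}\big).$$

This is an Iwasawa factorization, because $F$ and $L$ do not depend on $\zeta$. By uniqueness $P=P_{f_H}$, so $\alpha_{g_H}=\alpha_{f_H}$. Since $H\neq0$, it follows that $dg_H=df_H$. By continuity, $f_H=f_H(z_0)+g_H$ on all of $\Sigma^*$. ∎

The last step also shows that, for $h\neq0$, the potential determines the surface once its position and frame at $z_0$ are fixed. So our family is the same as that of [BD].

## 5. A complement: the domain $\Sigma^*$ is maximal

**Proposition.** *In part II, $f_0$ is unbounded near every point of $\Sigma\setminus\Sigma^*$.*

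*Proof.* Suppose the harmonic map $f_0$ is bounded near such a point $p$. Then its singularity is removable, and $W=(f_0)_z$ is holomorphic at $p$. So $Y$ and $b$ extend to $p$, and $(f_H)_z=bWb^{-1}$ holds there by continuity. Hence $W(p)\ne0$.

By (11), $\mu$ and $\mu\nu^2$ are holomorphic at $p$ and do not both vanish. Either $\mu(p)\ne0$, or $\nu$ has a pole of some order $k$ and $\operatorname{Ord}\mu=2k$. In the second case $Q=-2\mu\nu_z$ has order $k-1$. In both cases $p\in\Sigma^*$, a contradiction. ∎

For example, take $w=z/(1-z)$, $\mu=w_z$, $\nu=0$ and $z_0=0$. The construction gives

$$f_h=\frac{2\,(\operatorname{Re}w\;e_1+\operatorname{Im}w\;e_2+h|w|^2e_3)}{1+h^2|w|^2}.$$

For $h\neq0$ this immerses all of $\mathbb C$ into a round sphere, while $f_0$ is a plane with an end at $z=1$.

The arXiv version of [BD] asserts, after Theorem 1.1 and in Theorem 3.1(1), that $f_0$ extends to all of $\Sigma$. The proposition shows that this additional assertion holds only when $\Sigma^*=\Sigma$. The main theorem is unaffected.

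## Appendix. Proof of the Iwasawa factorization

This is the classical Hilbert space argument for matrix spectral factorization; compare [WM] and [PS].

*Uniqueness.* If $P_1B_1=P_2B_2$, put $C=P_2^{-1}P_1=B_2B_1^{-1}$. Neither $C$ nor $C^*=C^{-1}$ has negative Fourier modes. So $C$ is constant, and $C(1)=I$.

*Existence.* Put $R(\zeta)=\Psi(1/\bar\zeta)^*\Psi(\zeta)$. It is holomorphic on $\mathbb C^*$, has determinant $1$, and is positive definite on the circle. Let $\mathcal H$ be the Hilbert space of matrix-valued $L^2$ functions on the circle with no negative modes, and let $\Pi$ be the orthogonal projection onto $\mathcal H$.

The operator $T:K\mapsto\Pi(RK)$ on $\mathcal H$ is bounded and self-adjoint, and $T\ge\varepsilon$ for some $\varepsilon>0$. So it is invertible. It depends real analytically on $s$, and hence so do the $L^2$ functions $K=T^{-1}I$ and $J=RK$. By construction, $J-I$ has only negative modes.

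The function $R^{-1}J$ is holomorphic for $1<|\zeta|<\infty$ and has boundary value $K$ in $L^2$. Its Laurent coefficients are therefore the Fourier coefficients of $K$, so $K$ is entire. Cauchy's formula on $|\zeta|=2$, where $K=R^{-1}J$, shows that $K$ is real analytic on $S\times\{|\zeta|<2\}$.

Now $\det K=\det J$ is entire and tends to $1$ at $\infty$, so $\det K=1$. On the circle, $(\Psi K)^*(\Psi K)=K^*J$ is Hermitian and has no positive modes, so it is constant in $\zeta$. Hence

$$P=\Psi K\,\big(\Psi(1)K(1)\big)^{-1},\qquad B=\Psi(1)K(1)\,K^{-1}$$

have the required properties. ∎
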